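\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\KL}{\mathrm{KL}}

\title{Tight Regret in Horizon and Smoothness for\\ Repeated First-Price Auctions with Unknown Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder takes part in $T$ first-price auctions and learns what an item is worth only by winning it. Cesa-Bianchi, Cesari, Colomboni, Fusco and Leonardi found the minimax regret of this problem up to logarithmic factors in $T$, under four levels of transparency. They asked how it depends on the smoothness $\sigma$ of the environment. We determine it up to universal constants, jointly in $T$ and $\sigma$, for i.i.d.\ and for oblivious adversarial environments. The dependence on $1/\sigma$ is never more than logarithmic. For example, the rate under bandit feedback is $\min\{T,\,T^{2/3}\ln^{1/3}(e/\sigma)\}$, and publishing the winning bid lowers it to $T^{2/3}$ whenever $1/\sigma$ is polynomial in $T$. One upper bound, for transparent feedback against an adversary, needs smoothness to hold conditionally on the past.
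\end{abstract}

\section{Introduction}

An advertiser in a first-price auction does not know what its competitors will offer. Often it does not know what the impression is worth either, and finds out only by buying it. Cesa-Bianchi et al.~\cite{CCCFL} model this situation as a repeated game.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Bidding protocol.} In each round $t=1,\dots,T$:
\begin{enumerate}
\item a valuation $V_t$ and a highest competing bid $M_t$ are drawn and kept hidden;
\item the learner bids $B_t$ and earns $u_t(B_t)$, where $u_t(b)=(V_t-b)\ind{b\ge M_t}$;
\item the learner receives feedback.
\end{enumerate}}}
\end{center}

The feedback depends on how much the platform discloses. It is \emph{full} if both numbers are always revealed. In the other three models $V_t$ is revealed only after a win, while $M_t$ is revealed always (\emph{transparent}), only after a loss (\emph{semi-transparent}), or never (\emph{bandit}). The environment is i.i.d.\ or adversarial, and it is $\sigma$-smooth if each pair $(V_t,M_t)$ has density at most $1/\sigma$.

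The main result of \cite{CCCFL} places every combination, up to logarithmic factors, in one of the regimes $\sqrt T$, $T^{2/3}$ and $T$. It treats $\sigma$ as a constant. Yet in five of the eight combinations the regret is linear without smoothness, so the dependence on $\sigma$ decides whether learning is possible. The upper bounds of \cite{CCCFL} for these cases grow like $1/\sigma$, and the smooth lower bounds do not grow at all. Closing this gap is the first open problem posed there.

\subsection{Overview of Our Results}

Throughout the paper,
\[
L=\ln\frac e\sigma,\qquad D=1+\frac{L}{\ln(e+T/L)} .
\]
The value $\sigma=0$ stands for no smoothness assumption, with $L=D=\infty$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & Stochastic i.i.d. & Adversarial\\ \hline
Full & $\sqrt T$ \ (Thm.~\ref{t:iidtr}) & $\sqrt{TL}$ \ (Thms.~\ref{t:advtr}, \ref{t:advlow})\\ \hline
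Transparent & $\sqrt T$ \ (Thm.~\ref{t:iidtr}) & $\sqrt{TL}\,^{\dagger}$ \ (Thms.~\ref{t:advtr}, \ref{t:advlow})\\ \hline
Semi-transparent & $T^{2/3}$ \ (Thm.~\ref{t:iidsemi}) & $T^{2/3}D^{1/3}$ \ (Thms.~\ref{t:advsemi}, \ref{t:advlow})\\ \hline
Bandit & $T^{2/3}L^{1/3}$ \ (Thms.~\ref{t:iidband}, \ref{t:advband}) & $T^{2/3}L^{1/3}$ \ (Thms.~\ref{t:iidband}, \ref{t:advband})\\ \hline
\end{tabular}
\caption{Minimax regret up to universal constants. Each entry is capped at $T$.}
\label{tab}
\end{table}

\begin{theorem}\label{t:main}
For all $T\ge1$ and $0\le\sigma\le1/144$, the minimax regret is within universal constant factors of the minimum of $T$ and the entry of Table~\ref{tab}. The upper bound in the entry marked $\dagger$ assumes that the environment is conditionally smooth, or that $\sigma\le T^{-a}$ for a fixed $a>0$ (the constant then depends on $a$).
\end{theorem}

The upper bounds hold for all $\sigma\le1$. The lower bounds need $\sigma$ to stay away from $1$, because $\sigma=1$ determines the distribution.

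\paragraph{Stochastic i.i.d.\ settings}
\begin{itemize}
\item With transparent and semi-transparent feedback, we remove the factor $\sqrt{\ln T}$ from the upper bounds of \cite{CCCFL}. This matches their lower bounds and needs no smoothness.
\item With bandit feedback, the regret grows like $L^{1/3}$, and i.i.d.\ environments are as hard as adversarial ones.
\end{itemize}

\paragraph{Adversarial settings}
\begin{itemize}
\item The bounds of \cite{CCCFL} are $T^{2/3}/\sigma$ and $(1/\sigma+\sqrt{\ln T})\sqrt T$. Retuning their grids gives $T^{2/3}\sigma^{-1/3}$ and $\sqrt{T(L+\ln T)}$. We obtain $T^{2/3}L^{1/3}$ and $\sqrt{TL}$, and both are optimal.
\item Under every feedback model, the regret is sublinear if and only if $\ln(1/\sigma)=o(T)$.
\item Semi-transparent and bandit feedback, which have the same smooth rates in \cite{CCCFL}, are not equivalent. For $\sigma=T^{-a}$ their rates are $T^{2/3}$ and $T^{2/3}\ln^{1/3}T$.
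\end{itemize}

\paragraph{What remains open.} Conditional smoothness is the usual notion of a smoothed adversary, and it includes all independent smooth sequences. The definition in \cite{CCCFL} asks only for smooth marginals. All our results hold under that weaker definition except the upper bound marked $\dagger$. For that entry, smooth marginals give us only $\sqrt{T(L+\ln T)}$, which leaves a gap of at most $\sqrt{\ln T}$. We have also made no attempt to optimize constants, and the one in Theorem~\ref{t:advsemi} is very large.

\subsection{Technical Challenges}

\paragraph{The utility function.} An adequate fixed grid has about $T^{1/3}/\sigma$ points, too many for a bandit algorithm to explore. However, each $u_t$ has a single jump. If we cut the grid at the quantiles of the learner's own distribution, only one cell of small probability contains the jump. An optimistic estimate shared by all the bids of a cell is then almost unbiased on average.

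\paragraph{The feedback models.} Under transparent feedback, high bids are observed rarely, and the standard analysis pays a logarithm for this. We avoid it by using Shannon entropy at coarse scales and Tsallis entropy at fine scales. Semi-transparent feedback against an adversary is the hardest case. With $K$ cells, exponential weights pays regret $K^2$ for each unit of log-weight gained by the best bid. We reduce this price to $K^2/\ln K$ with sequential tests. A test started at a random time costs $O(1)$, and its rare successes earn enough to multiply a cell's weight by a power of $K$.

\paragraph{Lower bounds.} We build smooth instances whose expected utility is flat except for one bump. Nesting the bumps over time gives the adversarial bounds. For i.i.d.\ bandit feedback we hide the bump in one of $K$ narrow spikes of competing bids. The learner has to locate a spike by noisy binary search before it can test it.

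\subsection{Related Work}

\paragraph{Auctions with unknown valuations.} The closest work is \cite{CCCFL}, from which we take the model, the sample-based grid, and the idea of perturbing a plateau. Weed et al.~\cite{WPR} and Feng et al.~\cite{FPS} treat transparent feedback in terms of the gaps between competing bids, and our nested lower bound follows the pattern of \cite{WPR}. Elimination under one-sided feedback appears in \cite{ZC,HZW}. Letting the confidence level decrease with the epoch is an idea of \cite{AO}.

\paragraph{Smoothed adversaries.} With full information, logarithmic dependence on $1/\sigma$ is known for classification \cite{RST,HRS}. Earlier bandit bounds for smoothed piecewise-regular rewards, such as \cite{CK}, are polynomial in $1/\sigma$. Our full-feedback algorithm is an instance of algorithmic chaining \cite{CGGG}, which Di Gregorio et al.~\cite{DDFS} combined with smoothness for bilateral trade.

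\paragraph{Threshold queries and expert advice.} Okoroafor et al.~\cite{OGKG} estimate an empirical distribution function by querying the quantiles of a weight vector, and they prove a matching stochastic lower bound. Our bandit results are counterparts of theirs for regret. The Tsallis tuning that replaces $\ln n$ by $\ln(n/K)$ is due to Kale~\cite{Kale}.

\paragraph{Probing an oblivious adversary.} Tests that start at random times and run until they break even were introduced for apple tasting in \cite{CCCEFK}. We run many of them at once and use them to update weights. That algorithm also draws on implicit exploration \cite{Neu}, fixed share \cite{HW}, Clarkson's reweighting \cite{Clarkson}, and the sampling of experts in \cite{PZ}.

\section{The Learning Model}

Valuations and bids lie in $[0,1]$. The learner knows $T$ and $\sigma$, may randomize, and has regret
\[
R_T=\sup_{b\in[0,1]}\E\sum_{t=1}^T\bigl(u_t(b)-u_t(B_t)\bigr).
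\]
The minimax regret is the infimum over learners of the supremum of $R_T$ over a class of environments.

\paragraph{The environments.} An environment is a process $(V_t,M_t)_{t\le T}$ that is independent of the learner's randomization. It is $\sigma$-smooth if each pair has a density bounded by $1/\sigma$. It is \emph{conditionally} $\sigma$-smooth if this also holds given the earlier pairs. The adversarial class contains all $\sigma$-smooth processes, and the stochastic class contains the i.i.d.\ ones. For $x\le y$,
\begin{equation}\label{e:basic}
u_t(y)-u_t(x)\le\ind{x<M_t\le y},\qquad |u_t(y)-u_t(x)|\le y-x+\ind{x<M_t\le y}.
\end{equation}
In a smooth environment, $\E u_t$ is therefore $(2/\sigma)$-Lipschitz. Rounding a bid down to a grid of step $1/n$ costs at most $T/(n\sigma)$ in total.

\paragraph{The feedback.} The four models are those of the introduction, and the learner always knows whether it won. Each model reveals at least as much as the next one in Table~\ref{tab}. Upper bounds thus propagate up a column, and lower bounds propagate down.

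\paragraph{Conventions.} The letters $c,C$ denote positive universal constants that may change from line to line. The bound $R_T\le2T$ always holds. The classes grow as $\sigma$ decreases, and every entry that involves $\sigma$ is at least $T$ when $L=6T$. In lower bounds we may therefore assume $L\le6T$.

\section{The Stochastic i.i.d.\ Setting}

All our lower bounds use one family of distributions. Let $I_0=[\frac12,\frac{13}{24}]$, and let $I_1$ be its middle third, of length $1/72$. Take a probability density $\nu$ supported on $I_1$. Draw $M$ from the density $f=12+\nu/2$ on $I_0$, whose distribution function we call $F$. Given a function $s$ with $|s|\le\frac14$, draw $Y\in\{-1,1\}$ with
\[
\E[Y\mid M=x]=4\bigl(x-\tfrac12\bigr)+4F(x)/f(x)+s(x).
\]
The right-hand side lies in $[-\frac14,\frac34]$. Finally, draw $V$ uniformly from $[\frac12,1]$ if $Y=1$, and from $[0,\frac12)$ otherwise.

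The function $s$ is always either zero or a \emph{bump} of strength $a\le\frac14$ on an interval $I\subseteq I_1$ where $\nu$ is constant. A bump equals $a$ on the first third of $I$, $-a$ on the last third, and $0$ elsewhere. Put $h(b)=\frac14\int_0^b sf$. For a bump, $h$ vanishes outside $I$ and attains its maximum $a\,\Pb[M\in I]/12$ on the middle third of $I$.

\begin{lemma}\label{l:family}
There is a universal $C_0\ge1$ such that the following hold.
\begin{enumerate}
\item If $\sigma\le1/144$ and $\nu\le1/(2\sigma)$, then $(V,M)$ is $\sigma$-smooth.
\item The expected utility is $h(b)$ on $I_0$, and it is at most $0$ elsewhere.
\item For two such distributions, the KL divergence between the bandit feedbacks of a bid $b$ is at most $C_0\max\{|F(b)-F'(b)|,|h(b)-h'(b)|\}^2$. If $\nu=\nu'$, the same bound holds for semi-transparent feedback, and the divergence for full feedback is at most $C_0\|s-s'\|_\infty^2$.
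\end{enumerate}
\end{lemma}

\begin{proof}
The joint density is at most $2f=24+\nu$, which gives the first claim. For $b\in I_0$, integration gives
\[
\E[Y\ind{M\le b}]=4(b-\tfrac12)F(b)+4h(b).
\]
Since $\E[V\mid Y]=\frac12+\frac Y4$, the expected utility is $h(b)$. Bids below $I_0$ never win. Bids above $I_0$ earn less than its right endpoint, where $h=0$.

Up to independent noise, bandit feedback has three outcomes: a loss, or a win with $Y=\pm1$. Their probabilities are $1-F(b)$ and $\frac12F(b)\pm2((b-\frac12)F(b)+h(b))$. For $b\notin I_1$ the two distributions give the same feedback. For $b\in I_1$ we have $F(b)\in[\frac16,\frac56]$, so all three probabilities are at least $1/48$, and we bound KL by $\chi^2$. If $\nu=\nu'$, the law of $M$ given a loss is common to both, so revealing it adds nothing. With full feedback, apply the $\chi^2$ bound to $Y$ given $M$.
\end{proof}

\begin{lemma}\label{l:phase}
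Let $\nu$ be uniform on an interval $I\subseteq I_1$. Split $I$ into $K$ equal parts and put a bump on a uniformly random one. Over $\tau$ i.i.d.\ rounds, the expected regret of any learner against the middle third of that part is at least
\begin{enumerate}
\item $c\tau^{2/3}$ under semi-transparent feedback, for $K=\lceil C\tau^{1/3}\rceil$ and $a=\frac14$;
\item $c\sqrt\tau$ under full feedback, for $K=2$ and $a=c/\sqrt\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part has probability between $1/(2K)$ and $1/K$. Let $N_k$ count the bids in part $k$. Write $\Pb_k$ for the law with the bump on part $k$, and $\Pb_0$ for the law with no bump. The regret under $\Pb_k$ is at least $\frac{a}{24K}(\tau-\E_kN_k)$. By Pinsker's inequality, $\E_kN_k\le\E_0N_k+\tau\sqrt{\KL(\Pb_0\|\Pb_k)/2}$. Lemma~\ref{l:family} and the chain rule bound the divergence by $C_0\E_0N_k/K^2$ in the first case, and by $C_0a^2\tau$ in the second. In both cases, suitable constants make the average of $\E_kN_k$ over $k$ at most $3\tau/4$.
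\end{proof}

Taking $I=I_1$ and $\tau=T$ recovers the i.i.d.\ lower bounds $\sqrt T$ and $T^{2/3}$ of \cite{CCCFL}.

\subsection{I.I.D.\ -- Bandit Feedback}

The following bound is matched by Theorem~\ref{t:advband}.

\begin{theorem}\label{t:iidband}
Let $\sigma\le1/144$. Under bandit feedback, every learner has $R_T\ge c\min\{T,T^{2/3}L^{1/3}\}$ in some $\sigma$-smooth i.i.d.\ environment.
\end{theorem}

\begin{proof}
Let $N=\lfloor1/(144\sigma)\rfloor$. If $N$ is below a fixed constant $N_0$, the claim follows from Lemma~\ref{l:phase}. Otherwise $cL\le\ln N\le6T$, and we set
\[
K=\bigl\lceil C_1(T/\ln N)^{1/3}\bigr\rceil,\qquad m=\bigl\lfloor K^2/(50C_0)\bigr\rfloor,\qquad n=\lceil10T/K\rceil .
\]
We choose $C_1$ large, and then $N_0$ large. In particular, $1\le K^2/(100C_0)\le m\le T/2$.

Split $I_1$ into $K$ blocks, and each block into $N$ equal slots. For $\theta\in[N]^K$, let $\nu$ be uniform on the union over $k$ of slot $\theta_k$ of block $k$, which we call \emph{spike} $k$. Then $\nu\le72N\le1/(2\sigma)$. Let $\Pb_\theta$ be the law with no bump, and $\Pb_{\theta,k}$ the law with a bump of strength $\frac14$ on spike $k$. We draw $\theta$ and $k$ uniformly.

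\emph{Without a bump, spike $k$ is rarely found.} Fix $k$ and the other coordinates of $\theta$. Let $E_j$ be the event that at least $m$ of the first $n$ bids in block $k$ fall in slot $j$. Let $Q$ be the law $\Pb_\theta$ with $\theta_k=1$. At most $n/m$ of the events $E_j$ can occur together, so the average of $Q(E_j)$ is at most $n/(mN)$.

Changing $\theta_k$ changes $F$ only inside block $k$, and by at most $1/K$. On the history stopped at the $n$-th bid in that block, we thus have $\KL(\Pb_\theta\|Q)\le C_0n/K^2$. Data processing and convexity of KL give Fano's inequality,
\[
\frac1N\sum_{\theta_k}\Pb_\theta(E_{\theta_k})\le\frac{C_0n/K^2+\ln2}{\ln(mN/n)}\le\frac1{10}.
\]
The last step uses $n/K^2\le10C_1^{-3}\ln N+1$ and $n/m\le C\ln N$. Moreover, on average over $k$, block $k$ receives more than $n$ bids with probability at most $T/(Kn)\le\frac1{10}$. On average, then, spike $k$ receives $m$ or more bids with $\Pb_\theta$-probability at most $\frac15$.

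\emph{The bump goes unnoticed.} The feedback under $\Pb_\theta$ and $\Pb_{\theta,k}$ differs only for bids in spike $k$. On the history stopped at the $m$-th such bid, the divergence is at most $C_0m/K^2\le\frac1{50}$, so the total variation is at most $\frac1{10}$. With average $\Pb_{\theta,k}$-probability at least $\frac7{10}$, the spike receives fewer than $m\le T/2$ bids. Every other bid loses at least $1/(96K)$ in expectation. The average regret is therefore at least $cT/K$.
\end{proof}

\subsection{I.I.D.\ -- Semi-Transparent Feedback}

Write $\mu=\E u_t$. Bidding $0$ reveals $M_t$, since a win means that $M_t=0$. A grid collected in this way is accurate in expectation, with no need for a uniform bound.

\begin{lemma}\label{l:grid}
For $\cX=\{0,M_1,\dots,M_m\}$ we have $\sup_b\mu(b)-\E\max_{x\in\cX}\mu(x)\le1/(m+1)$.
\end{lemma}

\begin{proof}
Fix $b$, and let $x$ be the largest point of $\cX$ that is at most $b$. By \eqref{e:basic}, $\mu(b)-\E\mu(x)\le\Pb[x<M_{m+1}\le b]$. On this event, $M_{m+1}$ is the strict maximum of those $M_1,\dots,M_{m+1}$ that are at most $b$. By exchangeability, this has probability at most $1/(m+1)$.
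\end{proof}

\begin{theorem}\label{t:iidsemi}
Under semi-transparent feedback, there is a learner with $R_T\le CT^{2/3}$ in every i.i.d.\ environment.
\end{theorem}

\begin{proof}
Bid $0$ for $m=\lceil T^{1/3}\rceil$ rounds. Then run MOSS on $\cX$, whose regret on $m+1$ stochastic arms with bounded rewards is at most $C\sqrt{mT}$ \cite{AB}. The total regret is at most $2m+T/(m+1)+C\sqrt{mT}$.
\end{proof}

\subsection{I.I.D.\ -- Transparent/Full Feedback}

\begin{theorem}\label{t:iidtr}
Under transparent feedback, there is a learner with $R_T\le C\sqrt T$ in every i.i.d.\ environment.
\end{theorem}

\begin{proof}
Collect $\cX$ with $m=\lceil\sqrt T\rceil$. By Lemma~\ref{l:grid}, it suffices to compete with the best point of $\cX$. Set $x_0=\max\cX$. In epoch $j=0,1,\dots$, bid $x_j$ for $n_j=2^j$ rounds. This reveals $u_t(x)$ for every $x\le x_j$. Let $\hat\mu_j$ be the empirical mean utility in the epoch. Among the points of $\cX\cap[0,x_j]$, let $x_{j+1}$ be the largest one whose empirical mean is within $\varepsilon_j=T^{1/4}n_j^{-3/4}$ of the best.

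Let $Z_j=\sup_b|\hat\mu_j(b)-\mu(b)|$. We have
\[
u_t(b)=\int_0^1\ind{M_t\le b,\,V_t>v}\,dv-b\ind{M_t\le b}.
\]
Each indicator is the distribution-function indicator of a real random variable. The DKW inequality \cite{Massart} bounds the probability of a uniform deviation larger than $x$ by $2e^{-2n_jx^2}$. With Minkowski's inequality, it gives $\E Z_j^4\le C/n_j^2$.

Let $\mu_j$ be the maximum of $\mu$ on $\cX\cap[0,x_j]$. The empirical maximizer always survives, and the true maximizer survives if $2Z_j\le\varepsilon_j$. Hence
\[
\mu_j-\mu(x_{j+1})\le\varepsilon_j+2Z_j,\qquad \mu_j-\mu_{j+1}\le2Z_j\ind{2Z_j>\varepsilon_j}\le16Z_j^4/\varepsilon_j^3 .
\]
The first loss is paid for $2n_j$ rounds, and the second for at most $T$ rounds. Each contributes at most $C(Tn_j)^{1/4}$ in expectation. The sum over all $j$ with $n_j\le T$ is at most $C\sqrt T$.
\end{proof}

\section{The Adversarial Setting}

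Two of our algorithms follow the regularized leader on a finite grid $\cX$. Let $(\cD_k)$ be a finite family of partitions of $\cX$, one of which consists of singletons. Let each $\psi_k$ be continuous on $[0,1]$, with $\psi_k''$ positive and nonincreasing on $(0,1]$, and with $\psi_k'(0^+)=-\infty$. Put $\Psi(p)=\sum_k\sum_{I\in\cD_k}\psi_k(p(I))$. Let $p_t$ minimize $\Psi(p)+\sum_{s<t}\langle p,\hat\ell_s\rangle$ over the distributions on $\cX$.

\begin{lemma}\label{l:ftrl}
Suppose that $\hat\ell_t=\sum_k\hat\ell_t^k$, where $\hat\ell_t^k\ge0$ is constant on each set of $\cD_k$. Then, for every $b\in\cX$,
\[
\sum_t\bigl(\langle p_t,\hat\ell_t\rangle-\hat\ell_t(b)\bigr)\le\max\Psi-\min\Psi+\sum_t\sum_k\sum_{I\in\cD_k}\frac{\hat\ell_t^k(I)^2}{2\psi_k''(p_t(I))}.
\]
\end{lemma}

\begin{proof}
The standard bound \cite[Theorem~28.5]{LS} has the terms $\langle p_t-p_{t+1},\hat\ell_t\rangle-D_\Psi(p_{t+1},p_t)$ in place of the inner sums, where $D_\Psi$ is the Bregman divergence. Each term splits over $k$ and $I$ into expressions $(x-y)g-D_{\psi_k}(y,x)$, with $x=p_t(I)$ and $g=\hat\ell_t^k(I)\ge0$. Such an expression is negative if $y>x$. Otherwise it is at most $(x-y)g-\psi_k''(x)(x-y)^2/2\le g^2/(2\psi_k''(x))$.
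\end{proof}

\subsection{Smooth -- Bandit Feedback}

Let $K=\lceil(T/L)^{1/3}\rceil$, $n=K\lceil1/\sigma\rceil$ and $\cX=\{i/n:0\le i<n\}$. We use only the partition into singletons, with $\psi(x)=-x^q/(\eta(1-q))$ and $q=1-1/(1+L)\ge\frac12$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Quantile Bandit.} In round $t$:
\begin{enumerate}
\item For $j=1,\dots,K$, make a singleton cell of the first grid point at which the cumulative mass of $p_t$ reaches $j/K$. Each maximal run of remaining points is also a cell.
\item Draw a cell $I$ with probability $p_t(I)$. Let $x\le y$ be its extreme points.
\item Toss a fair coin. On heads, bid $y$ and set $\ell=2(1-V_t\ind{y\ge M_t})$. On tails, bid $x$ and set $\ell=2x\ind{x\ge M_t}$.
\item Set $\hat\ell_t=\ell/p_t(I)$ on $I$, and $\hat\ell_t=0$ elsewhere.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{t:advband}
For a suitable $\eta$, Quantile Bandit has $R_T\le CT^{2/3}L^{1/3}$ in every $\sigma$-smooth environment.
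\end{theorem}

\begin{proof}
We may assume $L\le T$. Rounding to the grid costs at most $T/K$. Now fix the sequence of pairs. There are at most $2K$ cells, and each cell that is not a singleton has mass at most $1/K$. For $b$ in a cell with extreme points $x\le y$, put
\[
\bar u_t(b)=V_t\ind{y\ge M_t}-x\ind{x\ge M_t}.
\]
Given the past, $\hat\ell_t(b)$ has mean $1-\bar u_t(b)$. Checking the possible positions of $M_t$ gives
\[
0\le\bar u_t(b)-u_t(b)\le y-x+\ind{x<M_t\le y}.
\]
The right-hand side vanishes on singletons and sums to at most $2$ over the cells. Since $B_t$ lies in the drawn cell, its expected utility is at least $\langle p_t,\bar u_t\rangle-2/K$. The regret against the grid is thus at most $2T/K$ plus the expectation of the bound in Lemma~\ref{l:ftrl}.

As $0\le\ell\le2$, given the past we have
\[
\E\sum_bp_t(b)^{2-q}\hat\ell_t(b)^2\le4\sum_Ip_t(I)^{1-q}\le4(2K)^q .
\]
The bound of the lemma is then at most $(1+L)n^{1-q}/\eta+4\eta T(2K)^q$ in expectation. Because $(n/K)^{1-q}\le e$, the best $\eta$ makes this at most $C\sqrt{KTL}$. Hence $R_T\le3T/K+C\sqrt{KTL}$.
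\end{proof}

\subsection{Smooth -- Semi-Transparent Feedback}

\begin{theorem}\label{t:advsemi}
Under semi-transparent feedback, there is a learner with $R_T\le CT^{2/3}D^{1/3}$ in every $\sigma$-smooth environment.
\end{theorem}

The learner works in blocks of $\tau$ rounds and carries a probability density $w$ on $[0,1)$ from one block to the next. Let $K$ be the twentieth power of a large integer, and set
\[
\tau=K^{2.85},\quad \lambda=\frac{K^2}{\ln K},\quad \Gamma=K^{0.05},\quad W=K\Gamma,\quad J=K^{0.8},\quad m=K^{0.5},\quad \beta=K^{-0.15},\quad \gamma=\frac1{12K^2}.
\]
Note that $JW=\tau/K$. At the start of a block, cut $[0,1)$ into $K$ half-open intervals of $w$-mass $1/K$, called \emph{districts}. Let $\cZ$ be the set of their left endpoints. We will test the points of $\cZ$ against a reference bid, which is produced by two copies of the following routine.

\paragraph{The routine $\mathrm{EW}(v_1,\kappa)$.} The routine keeps a probability density $v_t$ on a set of experts. In each round the experts are grouped into cells, each with a loss in $[0,1]$, and a cell $I$ is drawn with probability $v_t(I)$. If the routine is told the loss $\ell$ of this cell, it multiplies $v_t$ on $I$ by $1-\kappa\ell/(v_t(I)+\kappa)$ and normalizes. In either case, it then mixes the result with $v_1$, giving $v_1$ weight $1/\tau$.

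\paragraph{The scout and the guide.} The \emph{scout} runs $\mathrm{EW}(w,K^{-1.8})$ on $[0,1)$. Its cells are $K^{0.9}$ intervals $[x,x')$ of equal $v_t$-mass. The loss of a cell is $\frac12(1-u_t(x)-\ind{x<M_t<x'})$, which is revealed by bidding $x$. The scout suggests the left endpoint $A_t$ of the drawn cell.

The \emph{guide} draws $k$ uniformly from $\{0,\dots,m-1\}$, and $z_1,\dots,z_m$ independently and uniformly from $\cZ$. It runs $\mathrm{EW}(\text{uniform},K^{-1.65})$ on $k+1$ experts who recommend $A_t,z_1,\dots,z_k$. Each expert is its own cell, and the loss of a recommendation $x$ is $\frac12(1-u_t(x))$. The guide suggests the recommendation $G_t$ of the drawn expert.

\paragraph{Probes.} There are $J$ \emph{lanes}, each holding at most one probe. A probe consists of a point $z\in\cZ$ and a score that starts at $0$. All lanes are idle when the block begins.

\begin{center}
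\fbox{\parbox{0.92\textwidth}{\textbf{Probe and Boost (one block).} In round $t$, draw $A_t$ and $G_t$. Then draw the type of the round independently.
\begin{enumerate}
\item With probability $\beta$, bid $A_t$ and tell the scout its loss.
\item With probability $1/K$, bid $0$. If $M_t$ is in the interior of the district of $z$, add $K$ to a counter $\hat n_z$, initially zero.
\item With probability $\frac12$, play a \emph{probe round}. Draw a uniform lane and a \emph{ticket}, which equals each $z\in\cZ$ with probability $\gamma$ and is otherwise blank. If the lane is idle and the ticket is $z$, start a probe on $z$. If the lane is still idle, bid $G_t$.

Otherwise draw a uniform sign $\xi_t$. Bid the probe's point if $\xi_t=1$, and $G_t$ if $\xi_t=-1$. Add to the score a random sign with mean $\xi_tu_t(B_t)/2-1/K$. The probe ends if its score is at most $0$. It ends \emph{successfully} if its score is $W$.
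\item With the remaining probability, bid $G_t$ and tell the guide its loss.
\end{enumerate}
After $\tau$ rounds, let $v$ be the scout's density. For $b$ in the district of $z$, set
\[
\tilde w(b)=w(b)\Bigl(1+\frac{\hat n_z}\lambda+\Gamma\,\ind{\text{a probe on $z$ succeeded}}\Bigr)+\frac{v(b)}K .
\]
Output $w'=\tilde w/\int\tilde w$.}}
\end{center}

All densities remain positive and piecewise constant. The next proposition is proved in Appendix~\ref{a:block}.

\begin{proposition}\label{p:block}
There are universal constants $K_0$ and $C_2$ such that, for $K\ge K_0$, every input $w$, every fixed sequence of $\tau$ pairs and every $b\in[0,1)$,
\[
\E\sum_{t=1}^\tau\bigl(u_t(b)-u_t(B_t)\bigr)\le C_2\frac\tau K+C_2\lambda\,\E\ln\frac{w'(b)}{w(b)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:advsemi}]
If $T/D$ is below a constant, the bound $2T$ suffices. Otherwise choose an admissible $K\ge K_0$ within a constant factor of $(T/D)^{1/3}$. Start from $w\equiv1$. Complete the last block with fictitious rounds $V_t=M_t=1$, in which every bid earns $0$.

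Condition on the sequence and sum Proposition~\ref{p:block} over the blocks. The expected regret against $b$ is at most $C_2(T+\tau)/K+C_2\lambda\,\E\ln w_{\rm end}(b)$, where $w_{\rm end}$ is the final density. Now average $b$ over an interval of length $\sigma/K$ next to the comparator. By Lipschitzness, this costs at most $2T/K$. By Jensen's inequality, the average of $\ln w_{\rm end}$ is at most $\ln(K/\sigma)$. Therefore
\[
R_T\le C\bigl(T/K+K^2(1+L/\ln K)\bigr).
\]
Since $D\le2L$ and $K\ge K_0$, we have $\ln K\ge c\ln(e+T/L)$. So $R_T\le C(T/K+K^2D)\le CT^{2/3}D^{1/3}$.
\end{proof}

\subsection{Smooth -- Transparent/Full Feedback}

\begin{theorem}\label{t:advtr}
There are learners with $R_T\le C\sqrt{TL}$ under full feedback in every $\sigma$-smooth environment, and under transparent feedback in every conditionally $\sigma$-smooth environment. Under transparent feedback, there is also a learner with $R_T\le C\sqrt{T(L+\ln T)}$ in every $\sigma$-smooth environment.
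\end{theorem}

\begin{proof}
Let $k_0=\lceil2\log_2(1/\sigma)\rceil$ and $d=k_0+\lceil\log_2(2T)\rceil$. Rounding to $\cX=\{i2^{-d}:0\le i<2^d\}$ costs at most $1$. For $k_0\le k\le d$, let $\cD_k$ be the partition of $\cX$ by the dyadic intervals of length $2^{-k}$.

\emph{Full feedback.} One copy of Hedge chooses an interval of $\cD_{k_0}$. Each interval of level $k<d$ has its own copy, which chooses one of its halves. The reward of an interval is the expected utility of the bid reached by descending from it. By Hoeffding's lemma, Hedge with rate $\eta$ on $N$ actions has regret at most $\ln N/\eta+\frac\eta8\sum_tr_t^2$, where $r_t$ is the range of the rewards in round $t$.

The top copy thus has regret at most $C\sqrt{TL}$. For an interval $I$ of level $k$, \eqref{e:basic} gives $r_t\le2^{-k}+\ind{M_t\in I}$, so $\E r_t^2\le4\cdot2^{-k}/\sigma$. With a tuned rate, its copy has expected regret at most $C\sqrt{T2^{-k}/\sigma}$. The regret against a grid point telescopes into the regrets of the copies on its path. Those below the top sum to at most $C\sqrt T$.

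\emph{Transparent feedback.} Apply Lemma~\ref{l:ftrl} with $\psi_{k_0}(x)=x\ln x/\eta$, and $\psi_k(x)=-\sqrt x/\eta_k$ for $k>k_0$. Bid $B_t\sim p_t$. Draw $\zeta_t$ uniformly from $[0,1]$, put $M_t'=\max\{M_t,\zeta_t\}$, and set
\[
\hat\ell_t(b)=\ind{b<M_t}+\ind{b\ge M_t'}+\frac{(1-V_t)\ind{B_t\ge M_t}}{p_t([M_t,1])}\,\ind{b\ge M_t}.
\]
The last term is $0$ if no grid point wins. This estimate is observable and has mean $1-u_t(b)$.

Each of its three terms is supported on a prefix or a suffix of $\cX$. Write that set as the disjoint union of the maximal dyadic intervals of level at least $k_0$ that it contains. Collecting the pieces of level $k$ defines $\hat\ell_t^k$.

At level $k_0$ we have $\E\sum_Ip_t(I)\hat\ell_t^{k_0}(I)^2\le9$. This level therefore contributes at most $k_0/\eta+5\eta T$, which is at most $C\sqrt{TL}$ for $\eta=\sqrt{L/T}$.

An interval $I$ of level $k>k_0$ is a piece only if $M_t$ or $M_t'$ falls in its parent. Given the past, both have density at most $2/\sigma$, so this has probability at most $C2^{-k}/\sigma$. Let $q_t(I)$ be the $p_t$-mass of $I$ and everything to its right. If $I$ is a piece of the third term, then $p_t([M_t,1])\ge q_t(I)$. Hence, given the past,
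\[
\E\sum_{I\in\cD_k}p_t(I)^{3/2}\hat\ell_t^k(I)^2\le\frac{C2^{-k}}\sigma\sum_{I\in\cD_k}\frac{p_t(I)}{\sqrt{q_t(I)}}\le\frac{C2^{-k}}\sigma\int_0^1\frac{dx}{\sqrt x}.
\]
Level $k$ contributes at most $2^{k/2}/\eta_k+C\eta_kT2^{-k}/\sigma$. After tuning $\eta_k$, this is at most $C\sqrt{T2^{-k/2}/\sigma}$. The sum over $k>k_0$ is at most $C\sqrt T$.

For the last claim, keep the grid and take $k_0=d$, with $\eta=\sqrt{d/T}$. Smoothness is then used only for rounding, and the regret is at most $C\sqrt{Td}$.
\end{proof}

\subsection{Smooth -- Lower Bounds}

\begin{theorem}\label{t:advlow}
Let $\sigma\le1/144$. For every learner there is a $\sigma$-smooth environment with independent rounds in which $R_T\ge c\min\{T,\sqrt{TL}\}$ under full feedback. The same holds with $R_T\ge c\min\{T,T^{2/3}D^{1/3}\}$ under semi-transparent feedback.
\end{theorem}

\begin{proof}
Use $r\le T$ phases of length $\tau=\lfloor T/r\rfloor$, and put no bump in the leftover rounds. Phase $j$ is the instance of Lemma~\ref{l:phase} on the interval $I_j$, with a fresh random choice of part. The interval $I_{j+1}$ is the middle third of the chosen part.

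Any bid in $I_{r+1}$ is optimal in every round. Applying Lemma~\ref{l:phase} conditionally on the earlier phases, the average regret is at least $cr\sqrt\tau$ under full feedback and $cr\tau^{2/3}$ under semi-transparent feedback. Some fixed choice of parts gives at least this regret, and for a fixed choice the rounds are independent.

Since $|I_j|=(3K)^{1-j}/72$, the environment is $\sigma$-smooth provided that
\begin{equation}\label{e:depth}
(r-1)\ln(3K)\le\ln\frac1{144\sigma}.
\end{equation}
Under full feedback $K=2$, so we can take $r\ge c\min\{T,L\}$.

Under semi-transparent feedback, take $r=\max\{1,\lfloor c_1D\rfloor\}$ for a small constant $c_1$. This is at most $T$ because $L\le6T$. If $r=1$, then \eqref{e:depth} is trivial. If $r\ge2$, then $L\ge1/c_1$ and
\[
\frac{c_1D}2\le r\le1+\frac{c_1L}{\ln(e+T/L)} .
\]
From $K\le C(T/r)^{1/3}$ we get $\ln(3K)\le C\ln(1/c_1)\ln(e+T/L)$. The left side of \eqref{e:depth} is then at most $Cc_1\ln(1/c_1)L$. For small $c_1$ this is at most $L/2$, which is at most the right side.
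\end{proof}

Lemma~\ref{l:phase} and Theorems~\ref{t:iidband}--\ref{t:advlow} together prove Theorem~\ref{t:main}.

\section{Conclusion}

The regret of a first-price bidder with unknown valuations depends at most logarithmically on $1/\sigma$. The exact dependence shows that publishing the winning bid helps even in smooth environments. One case of the model of \cite{CCCFL} is not settled up to constants: transparent feedback against a process whose marginals alone are smooth, when $\ln(1/\sigma)=o(\ln T)$. There the regret lies between $\sqrt{TL}$ and $\sqrt{T(L+\ln T)}$. Our proof of Theorem~\ref{t:advsemi} also relies on the adversary being oblivious, and we do not claim that rate against one that reacts to the learner's bids.

\appendix
\section{Appendix}

\subsection{The Routine EW}

\begin{lemma}\label{l:ew}
Run $\mathrm{EW}(v_1,\kappa)$ for $\tau\ge2$ rounds with at most $N$ cells per round. Suppose that the cells and losses of a round are determined before its cell is drawn, and that the loss is told independently with probability $\rho$. Let $\bar\ell_t$ be the $v_t$-average loss, and $\ell_t(e)$ the loss of the cell of expert $e$. For every $e$, all $r\le s$ and every $\delta>0$, with probability at least $1-\delta$,
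\[
\sum_{t=r}^s\bigl(\bar\ell_t-\ell_t(e)\bigr)\le\kappa N\tau+\frac1{\rho\kappa}\ln\frac{4v_{s+1}(e)}{\delta\,v_r(e)} .
\]
\end{lemma}

\begin{proof}
Let $v'$ be the density of round $t$ before mixing, and let $x_I=\kappa\ell_t(I)/(v_t(I)+\kappa)$. If the loss of cell $I$ is told, then
\[
\frac{v_t(e)}{v'(e)}\le1-v_t(I)x_I+\ind{e\in I}\frac{x_I}{1-x_I},\qquad \frac{x_I}{1-x_I}\le\frac{\kappa\ell_t(I)}{v_t(I)} .
\]
This happens with probability $\rho v_t(I)$. Using $y^2/(y+\kappa)\ge y-\kappa$, the conditional mean of $v_t(e)/v'(e)$ is at most $1+\rho\kappa(\ell_t(e)-\bar\ell_t+\kappa N)$. Also $v_{t+1}\ge(1-1/\tau)v'$. Multiplying over the rounds,
\[
\E\Bigl[\frac{v_r(e)}{v_{s+1}(e)}\exp\Bigl(\rho\kappa\sum_{t=r}^s\bigl(\bar\ell_t-\ell_t(e)-\kappa N\bigr)\Bigr)\Bigr]\le(1-1/\tau)^{-\tau}\le4 .
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:block}}\label{a:block}

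Fix $w$, the sequence and $b$, and assume throughout that $K$ is large. Set $H=K^{1.8}$, so that $H/J=K$ and $H\le\tau/K\le\lambda$. Write
\[
U=\sum_tu_t(b),\qquad \Delta_A=U-\sum_tu_t(A_t),\qquad \Delta=U-\sum_tu_t(G_t),\qquad a_t(z)=u_t(z)-u_t(G_t).
\]
Let $g=\ln(\tilde w(b)/w(b))\ge0$. Let $\cP$ be the set of probe rounds, and $S$ the number of successful probes. Let $\cF$ be generated by $k$, the points $z_i$, the types of the rounds, and the draws of the scout and the guide. The probes have no influence on any of these.

\paragraph{Step 1: probes pay for themselves.} In a round that serves a probe on $z$, the expected gain over $G_t$ is $a_t(z)/2$. The expected increment of the score is $a_t(z)/4-1/K$. The total expected gain is thus at least twice the expected sum of the final scores. Every final score is at least $-1$, and the expected number of probes is at most $\gamma K\tau\le\tau/K$. Since the type of a round is independent of its suggestions, we obtain
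\begin{equation}\label{e:decomp}
\E\sum_t\bigl(u_t(b)-u_t(B_t)\bigr)\le\beta\,\E\Delta_A^++\E\Delta^++\frac{4\tau}K-2W\,\E S .
\end{equation}
We next show that the first two terms are at most $C\tau/K+C\lambda\,\E g$.

\paragraph{Step 2: a good event.} Let $g_0=\ln(1+v(b)/(Kw(b)))\le g$. There is an event $\mathcal E\in\cF$, of probability at least $1-K^{-4}$, on which the following hold for every time interval $I$, every expert $e$ of the guide, and every $z\in\cZ$:
\begin{align}
\Delta_A&\le\tfrac\lambda2(1+g_0),\label{e:scout}\\
\sum_{t\in I}\bigl(u_t(e)-u_t(G_t)\bigr)&\le H,\label{e:guide}\\
\Bigl|\sum_{t\in I\cap\cP}a_t(z)-\tfrac12\sum_{t\in I}a_t(z)\Bigr|&\le H.\label{e:half}
\end{align}
Here $u_t(e)$ is the utility of the recommendation of $e$.

To see this, use Lemma~\ref{l:ew} and Azuma's inequality, each with failure probability $K^{-12}$, and take a union bound. Azuma's inequality gives \eqref{e:half}. It also lets us replace conditional means by realized utilities, at a cost of $C\sqrt{\tau\ln K}\le K^{1.5}$.

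For the scout, \eqref{e:basic} shows that $u_t(x)+\ind{x<M_t<x'}$ bounds $u_t$ from above on the cell $[x,x')$. The indicator has mean at most $K^{-0.9}$ over the cells. The three quantities $\tau K^{-0.9}$, $\kappa N\tau$ and $1/(\rho\kappa)$ all equal $K^{1.95}$. Hence $\Delta_A\le CK^{1.95}(\ln K+g_0)$, which implies \eqref{e:scout}.

For the guide, we have $\rho\ge\frac14$, $N\le m$ and $v_t(e)\ge1/(m\tau)$. The bound is then $C(K^{1.7}+K^{1.65}\ln K)\le H$, which is \eqref{e:guide}.

Since $|\Delta|,|\Delta_A|\le2\tau$, the complement of $\mathcal E$ contributes at most $1$ to each expectation. As $\beta\lambda\le\tau/K$, inequality \eqref{e:scout} already gives the required bound on $\beta\,\E\Delta_A^+$.

\paragraph{Step 3: few points beat the guide.} Let $\Phi_i$ be the largest total utility of a sequence that switches among the scout's suggestions and $z_1,\dots,z_i$, when each switch is charged $H$. Applying \eqref{e:guide} between switches shows that, on $\mathcal E$,
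\[
\Delta\le U-\Phi_k+H\le\Delta_A+H .
\]

Call $z\in\cZ$ \emph{useful} if making it available raises $\Phi_k$ by at least $H$. On $\mathcal E$, a point $z$ that is not useful satisfies
\begin{equation}\label{e:useless}
\sum_{t\in I}a_t(z)\le4H\quad\text{for every time interval }I.
\end{equation}
Indeed, suppose that an optimal sequence switches $j$ times inside $I$. By \eqref{e:guide}, it earns at most $(j+1)H$ more than the guide on $I$. Replacing it by $z$ on $I$ removes these $j$ switches and adds at most two. This raises its value by at least $\sum_{t\in I}a_t(z)-3H$.

Let $\mathcal B$ be the event that $\Phi_k\in[U-\lambda,U]$ and more than $K/\Gamma$ points are useful. The sequence $\Phi_i$ is nondecreasing. So at most $\lambda/H+1$ indices $i$ satisfy both $\Phi_i\in[U-\lambda,U]$ and $\Phi_{i+1}\ge\Phi_i+H$. The index $k$ is uniform and independent of this sequence. The point $z_{k+1}$ is uniform given $k$, the points $z_1,\dots,z_k$ and the scout's suggestions. Therefore
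\[
\Pb(\mathcal B)\le\Gamma(\lambda/H+1)/m\le2K^{-0.25}.
\]

On $\mathcal E$, three cases are now easy.
\begin{itemize}
\item If $\Phi_k>U$, then $\Delta\le H$.
\item If $\Phi_k<U-\lambda$, then $\Delta_A>\lambda$. By \eqref{e:scout}, $g_0>1$, and so $\Delta\le\lambda g+H$.
\item On $\mathcal B$ we have $\Delta\le2\lambda$, and $2\lambda\Pb(\mathcal B)\le\tau/K$.
\end{itemize}
In the remaining case, $\Delta\le2\lambda$ and at most $K/\Gamma$ points are useful. Steps 4 and 5 treat this case, with all probabilities conditional on $\cF$.

\paragraph{Step 4: lanes are usually idle.} Fix a lane. For $t\in\cP$ and $z\in\cZ$, let $X_t(z)$ be the increment that a probe on $z$ would receive if round $t$ is assigned to this lane, and $0$ if it is not. We realize all these increments from $\xi_t$ and one auxiliary uniform variable per round. For each $z$, the variables $X_t(z)$ are independent across rounds and independent of the tickets, with
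\[
\E X_t(z)=\frac1J\Bigl(\frac{a_t(z)}4-\frac1K\Bigr),\qquad \E X_t(z)^2=\frac1J .
\]
Sums over time below are restricted to $\cP$.

Fix a time $s$, and let $Q_z=\max_{r\le s}\sum_{r\le t<s}X_t(z)$. From $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E e^{X_t(z)/K}\le e^{a_t(z)/(4JK)}$. Ville's maximal inequality, applied backward from $s$, then gives
\[
\E\max_{r\le s}\sum_{r\le t<s}\Bigl(X_t(z)-\frac{a_t(z)}{4J}\Bigr)\le K .
\]
If $z$ is not useful, \eqref{e:half} and \eqref{e:useless} bound the sum of $a_t(z)$ over the probe rounds of any interval by $3H$. Hence $\E Q_z\le K+3H/(4J)\le2K$.

The lane is busy at the start of round $s$ only if one of its earlier rounds $r$ has a ticket $z$, and all partial sums of $X_t(z)$ from $r$ until before $s$ lie in $(0,W)$. Different rounds $r$ with the latter property have different values of $\sum_{r\le t<s}X_t(z)$. So there are at most $\min\{Q_z,W\}$ of them. The lane is therefore busy with probability at most
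\[
\gamma\sum_z\E\min\{Q_z,W\}\le\gamma\Bigl(2K^2+\frac K\Gamma W\Bigr)=\frac14 .
\]

\paragraph{Step 5: an advantage is detected.} Let $z^\star$ be the left endpoint of the district of $b$. Let $n^\star$ be the number of rounds with $M_t$ in the interior of this district. By \eqref{e:basic}, the sum of $a_t(z^\star)$ over the whole block is at least $\Delta-n^\star$.

Put $y=\lceil\lambda/J\rceil$. Call a round $s$ of a lane \emph{promising} if all partial sums of that lane's $X_t(z^\star)$ starting from $s$ are positive, and the last one lies in $[W,W+y)$. A probe on $z^\star$ that starts in a promising round succeeds.

Promising rounds of one lane have different last sums, so there are at most $y$ of them. There are also at least $\min\{y,\Sigma-W\}$, where $\Sigma=\sum_tX_t(z^\star)$. Indeed, for each integer $0\le l<\Sigma$, consider the lane's first round after its walk last visits $l$. All partial sums from that round are positive, and the last one is $\Sigma-l$.

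By \eqref{e:half}, $J\,\E\Sigma\ge(\Delta-n^\star)/8-2\tau/K$. Also $\operatorname{Var}\Sigma\le\tau/J\le W^2$. Let $\Pi$ be the number of promising rounds in all lanes. Using $JW=\tau/K$ and $\Delta\le2\lambda$, we get
\[
\Pi\le2\lambda,\qquad \E\Pi\ge J\bigl(\min\{y,\E\Sigma-W\}-W\bigr)\ge\frac{\Delta-n^\star}8-\frac{4\tau}K .
\]

Let $N^\star$ count the promising rounds that have ticket $z^\star$ and find their lane idle. Whether a given lane is idle at the start of round $s$ depends only on earlier rounds. Whether $s$ is a promising round of that lane depends only on the rounds from $s$ on, and not on any ticket. Step 4 thus gives $\E N^\star\ge\frac34\gamma\,\E\Pi$. Dropping the idleness condition gives $\E\binom{N^\star}2\le\frac12\gamma^2\E\Pi^2\le\frac14\gamma\,\E\Pi$. Hence
\[
\Pb[N^\star\ge1]\ge\E N^\star-\E\tbinom{N^\star}{2}\ge\tfrac12\gamma\,\E\Pi .
\]
When $N^\star\ge1$, we have $g\ge\ln\Gamma=\frac1{20}\ln K$. Combining these bounds with $\Delta\le2\lambda$ yields
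\[
\Delta\le\min\{n^\star,2\lambda\}+\frac{32\tau}K+C\lambda\,\E[g\mid\cF].
\]

\paragraph{Step 6: the counters.} We return to unconditional expectations. Keep only $n'=\min\{n^\star,\lfloor\lambda/2\rfloor\}$ of the rounds counted by $n^\star$, and let $x$ be their contribution to $\hat n_{z^\star}/\lambda$. Then $\E x=n'/\lambda\le\frac12$, and $\E x^2\le(\E x)^2+(K/\lambda)\E x\le\E x$. Therefore
\[
\E g\ge\E\ln(1+x)\ge\E x-\tfrac12\E x^2\ge\frac{n'}{2\lambda},
\]
so $\min\{n^\star,2\lambda\}\le C\lambda\,\E g$. With Steps 3 and 5, this proves $\E\Delta^+\le C\tau/K+C\lambda\,\E g$.

\paragraph{Step 7: normalization.} By \eqref{e:decomp}, the expected regret of the block is at most
\[
C\tau/K+C\lambda\,\E g-2W\,\E S .
\]
We have $g=\ln(w'(b)/w(b))+\ln\int\tilde w$. Each district has $w$-mass $1/K$, and $\sum_z\E\hat n_z\le\tau$. So
\[
\lambda\,\E\ln\!\int\tilde w\le\lambda\Bigl(\frac\tau{K\lambda}+\frac\Gamma K\E S+\frac1K\Bigr)\le\frac{2\tau}K+\frac W{\ln K}\E S .
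\]
For $K\ge K_0$ we have $C/\ln K\le2$, and the term $-2W\,\E S$ absorbs the cost of the successes. This proves the proposition. \qed

\end{document}
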